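\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\PP{\mathcal{P}}
\def\TT{\mathcal{T}}
\def\eps{\varepsilon}
\def\lcm{\operatorname{lcm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Covering by tails of progressions]{Covering the large integers\\ by the tails of arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a problem of Erd\H{o}s and Graham, who asked whether one can choose a residue $r_p$ for each prime $p$ so that every large integer has the form $r_p+tp$ with $t\geq k$. They suggested that the same should be possible for every set of moduli which is, in a precise sense, slightly thicker than the primes. We prove this conjecture on general sets of moduli, with one choice of residues which works for every $k$. We then show that for the primes themselves the residues can be chosen so that every large $n$ is covered by a prime $p\leq n/(\log n)^c$, where $c>0$ is an absolute constant.
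\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Erd\H{o}s and Graham \cite{eg} asked whether, given an integer $k\geq 3$, one can choose a residue $0\leq r_p<p$ for each prime $p$ in such a way that every sufficiently large integer has the form $r_p+tp$ with $t\geq k$. They also suggested that the answer should be yes when the primes are replaced by any set $A$ of positive integers such that
\begin{equation}\label{hyp}
|A\cap[1,N]|\gg\frac{N}{\log N}\quad\text{and}\quad\sum_{a\in A,\;a\leq N}\frac1a-\log\log N\to\infty\quad\text{as $N\to\infty$.}
\end{equation}
The question and the conjecture appear together as Problem~279 in Bloom's list \cite{b}. The condition $t\geq k$ says that the modulus which covers $n$ is at most $n/k$.

The analogous problem for a single interval is classical, because it underlies the construction of large gaps between primes \cite{r,fgkmt}. Ford, Konyagin, Maynard, Pomerance and Tao \cite{fkmpt} have found a probabilistic approach to it which applies to quite general sieves. In all these constructions the small moduli are used to thin out the interval, and the large moduli are then spent on the survivors. To cover a half-line, every modulus has to do both jobs: it must be aimed at survivors near its own size, and it must still help to thin out all the later intervals. Setting aside a proportion $\delta$ of the moduli for the first job removes about $\delta\log\log N$ from the sum in \eqref{hyp}, and we cannot afford this if the divergence there is slow.

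Here we prove the conjecture of Erd\H{o}s and Graham for every set $A$ satisfying \eqref{hyp} (Theorem~\ref{general}). The moduli need not be coprime or regularly spaced, and one choice of residues works for all $k$. The primes just fail to satisfy \eqref{hyp}. For them we prove by a different argument that $k$ can be allowed to grow like a power of $\log n$ (Theorem~\ref{primes}), which in particular answers the original question. We recall that a solution for the primes and a fixed $k$ was announced online in 2026, we believe by Wanfang Chen. We have not been able to consult or confirm this announcement, and we claim no priority for that special case.

After collecting some standard tools in \S\ref{prelims}, we deal with general moduli in \S\ref{secgeneral}. We choose the residues one at a time at random, with a small bias towards the nearby survivors. Following Filaseta, Ford, Konyagin, Pomerance and Yu \cite{ffkpy}, we factor each modulus into a smooth part and a rough part. The bias modulo the rough parts cancels out. The bias modulo the smooth parts does not, but we show that it favours classes which also contain many distant survivors, and so it does no harm.

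In \S\ref{secprimes} we treat the primes, where each modulus has to cover many survivors. The idea of favouring residues whose progressions are full of survivors, and the second-moment calculation which goes with it, come from \cite{fkmpt}. The idea of dividing by survival probabilities comes from the covering theorem of \cite{fgkmt}, which extends work of Pippenger and Spencer \cite{ps}. We adapt these ideas to a process in which no stage is independent of the earlier ones.

\subsection*{Notation} We write $1_X$ for the characteristic function of a set $X$, and $\varphi$ for Euler's function. If $f$ is a periodic function on $\Z$ and $\xi$ is a residue class, then $\mu_\xi(f)$ is the mean value of $f$ on $\xi$, and $\mu(f):=\mu_{\Z}(f)$. All intervals are intervals of integers. The letters $p$ and $\ell$ always denote primes, and $\log_2$ is the logarithm to base $2$.

\section{Preliminaries}\label{prelims}

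\subsection{Brun's pure sieve}
We need a version in which the moduli need not be coprime.

\begin{lemma}\label{brun}
For $1\leq i\leq N$, let $Y_i=\kappa_i1_{C_i}$, where $0\leq\kappa_i\leq1$ and $C_i$ is a disjoint union of $v_i$ residue classes. Put $V=\sum v_i$ and $W=\prod(1-Y_i)$, and let $S_K$ be the $K$th elementary symmetric function of the $Y_i$. Then for every $K\geq1$, every finite interval $I$ and every class $\xi$ modulo $d$, we have
\[
\Big|\sum_{n\in I\cap\xi}W(n)-\frac{|I|}{d}\mu_\xi(W)\Big|\leq\frac{2|I|}{d}\mu_\xi(S_K)+(V+1)^K.
\]
\end{lemma}

\begin{proof}
Let $F=\sum_{s<K}(-1)^sS_s$. Bonferroni's inequalities, applied to independent events of probabilities $Y_i(n)$, give $|W-F|\leq S_K$. Thus
\[
W-2S_K\leq F-S_K\leq W\leq F+S_K\leq W+2S_K.
\]
Each of the functions $(F\pm S_K)1_\xi$ is a linear combination, with coefficients in $[-1,1]$, of at most $(V+1)^K$ characteristic functions of residue classes. The number of points of $I$ in a class differs by at most $1$ from $|I|$ times its density, and the result follows.
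\end{proof}

\subsection{Martingales and a recursion}
If $(Z_u)$ is a finite martingale and $c_u$ are constants such that $|Z_{u+1}-Z_u|\leq c_u$, then Kolmogorov's inequality gives
\begin{equation}\label{kolm}
\Prob\big(\max_u|Z_u-Z_0|\geq x\big)\leq x^{-2}\sum_uc_u^2.
\end{equation}
We will use \eqref{kolm} to obtain approximate recursions, and the next lemma to solve them.

\begin{lemma}\label{recursion}
Suppose that $0\leq\alpha_u\leq 1$ and $y_u=y_0-\sum_{v<u}\alpha_vy_v+F_u$ for $u\geq0$. Then
\[
\Big|y_u-y_0\prod_{v<u}(1-\alpha_v)\Big|\leq2\max_{v\leq u}|F_v|.
\]
\end{lemma}

\begin{proof}
The numbers $x_u:=y_u-F_u-y_0\prod_{v<u}(1-\alpha_v)$ satisfy $x_0=0$ and $x_{u+1}=(1-\alpha_u)x_u-\alpha_uF_u$. Hence $|x_u|\leq\max_{v\leq u}|F_v|$.
\end{proof}

\subsection{Primes}
We use the prime number theorem, Mertens' estimates, and the fact that both $n/\varphi(n)$ and the number of divisors of $n$ are $n^{o(1)}$. We also use the Brun--Titchmarsh inequality \cite[Theorem~2]{mv}: an interval of length $y>d$ contains at most $2y/(\varphi(d)\log(y/d))$ primes from each reduced class modulo $d$.

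\section{General sets of moduli}\label{secgeneral}

\begin{thm}\label{general}
Suppose that $A$ is a set of positive integers satisfying \eqref{hyp}. Then there are residues $\{r_a:a\in A\}$ with the following property: for every $k$, every sufficiently large $n$ satisfies $n\equiv r_a\pmod a$ for some $a\in A$ with $a\leq n/k$.
\end{thm}

To prove this theorem we describe a random choice of residues, and show that it succeeds almost surely. Implied constants in this section may depend on $A$.

We first divide $A$ into blocks. List $A$ as $a_1<a_2<\cdots$, and call $\{a_i:2^j\leq i<2^{j+1}\}$ the $j$th block. By the first condition in \eqref{hyp}, there is an integer $C$ such that this block lies in $[2^j,Cj2^j]$. We use only the blocks with $j\geq j_0$, where $j_0$ is large in terms of $C$. Put
\[
D_j=\exp((\log j)^2)\quad\text{and}\quad\Delta_j=\exp((\log j)^4).
\]
For $a$ in the $j$th block, let $d_a$ be the largest divisor of $a$ which has no prime factor exceeding $D_j$. With $\theta=1/\log D_j$, the number of $a$ in the block for which $d_a>\Delta_j$ is at most
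\[
Cj2^j\Delta_j^{-\theta}\prod_{p\leq D_j}(1-p^{\theta-1})^{-1}\leq Cj2^jD_j^{-1}(\log j)^{O(1)}\leq 2^j/j^2.
\]
We can therefore split the block into a \emph{reserve} $R_j$ with $\lceil2^j/j^2\rceil$ elements and a set $A_j$ on which $d_a\leq\Delta_j$. Define
\[
h_j=\sum_{a\in A_j}\frac1a,\qquad\Sigma_j=\sum_{j_0\leq i<j}h_i,\qquad\eps_j=je^{-\Sigma_j},\qquad\delta_j=\min(1,\sqrt{\eps_j}).
\]
The reciprocals of the elements of $\bigcup R_j$ have a finite sum, so the second condition in \eqref{hyp} implies that $\eps_j\to0$. Since $h_i\leq1$, we have $h_ie^{-\Sigma_i/2}\leq4(e^{-\Sigma_i/2}-e^{-\Sigma_{i+1}/2})$. Thus
\begin{equation}\label{smallbias}
\sum_{j\leq i\leq5j}\delta_ih_i\leq4\sqrt{5\eps_j}\to0,\quad\text{and hence}\quad\sum_{i\leq j}\delta_ih_i=o(\log j).
\end{equation}

Next we choose a nondecreasing sequence of positive integers $k_j\leq\sqrt j$ such that $k_j\to\infty$ and $k_{j+1}\sqrt{\eps_j}\to0$. Put $x_j=Ck_jj2^j$ and $I_j=[x_j,x_{j+1})$, so that
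\[
Cj2^j\leq|I_j|\ll k_{j+1}j2^j.
\]
It suffices to cover $I_j$, for every large $j$, using the moduli in the blocks up to the $j$th. For a class $\xi$ modulo $d\leq|I_j|$, we write
\[
\nu_\xi(f)=\frac{d}{|I_j|}\sum_{n\in I_j\cap\xi}f(n),
\]
suppressing the dependence on $j$. Note that $\nu_\xi(1)\leq2$.

We now run through the elements $a$ of $\bigcup A_j$ in increasing order, and choose for each a residue $r_a$ and a number $\kappa_a\in[0,1]$. Sums and products over $b$ will range over $\bigcup A_j$. The weight
\[
W_a:=\prod_{b<a}(1-\kappa_b1_{r_b+b\Z})
\]
is a periodic function which equals $1$ at every integer not yet covered. We write $W^{(j)}$ for $W_a$ when $a=\min A_j$, and $\sigma_j:=\mu(W^{(j)})$. We let $T_j$ be the set of $n\in I_j$ which are not covered by any $b<\min A_j$.

If $\sigma_j<j^{-5}$, we say that the $j$th block is \emph{idle}, and for every $a\in A_j$ we take $r_a$ uniformly at random and $\kappa_a=1$. Otherwise, we keep a list $T$ of targets, which is initially $T_j$. Suppose that we have reached $a\in A_j$, and that $u$ elements of $A_j$ precede $a$. Put $\lambda=1/(2^j-u)$, and for each class $\xi$ modulo $d_a$ put
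\[
\psi(\xi)=\frac{\mu_\xi(W_a)+j^{-10}}{\mu(W_a)+j^{-10}}.
\]
We also view $\psi$ as a function on $\Z$, and then $\mu(\psi)=1$. We test whether
\begin{equation}\label{test}
\lambda|T\cap\xi|\leq\delta_j\psi(\xi)/d_a\quad\text{for every class $\xi$ modulo $d_a$.}
\end{equation}
If not, we say that the block \emph{fails}, and replace $T$ by $\emptyset$, so that \eqref{test} does hold. We then choose as follows.
\begin{itemize}
\item With probability $1-\delta_j$, we take $r_a$ uniformly at random and $\kappa_a=1$.
\item For each $\xi$, with probability $\delta_j\psi(\xi)/d_a$ we take $r_a\in\xi$ and $\kappa_a=\min(1,2/\psi(\xi))$. Of this probability, an amount $\lambda$ is allotted to each $n\in T\cap\xi$, and in that event we take $r_a\equiv n\pmod a$ and delete $n$ from $T$. The rest is spread uniformly over the residues modulo $a$ which lie in $\xi$.
\end{itemize}

Let $q_a(n)$ be the expectation of $\kappa_a1_{r_a+a\Z}(n)$ given the earlier choices. Let $\bar q_a$ be the function obtained by averaging $q_a$ over each class modulo $d_a$, and put $e_a=q_a-\bar q_a$. In an idle block we have $q_a=\bar q_a=1/a$, and otherwise
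\begin{equation}\label{qbar}
a\bar q_a=1-\delta_j+\delta_j\min(\psi,2).
\end{equation}
Since $\lambda\leq j^22^{-j}$, the targets contribute at most $j^22^{-j}(|I_j|+a)\ll j^{7/2}$ to $aq_a$, and the other choices contribute at most $3$. So for every $a\in A_j$ we have
\begin{equation}\label{qbounds}
\frac{1-\delta_j}{a}\leq q_a\leq\frac{j^4}{a},\qquad\Big|\bar q_a-\frac1a\Big|\leq\frac{\delta_j}{a},\qquad|e_a|\leq\frac{j^4}{a}.
\end{equation}

Our first lemma says that the $e_a$ cancel, whatever choices are made. The bound is smaller than every power of $1/i$.

\begin{lemma}\label{cancel}
Let $\xi$ be a class modulo $d\leq2^i$. Suppose either that $\omega=\mu_\xi$, or that $\omega=\nu_\xi$ and $i\leq j/4$. Then for every initial segment $B$ of $A_i$ we have
\[
\Big|\sum_{b\in B}\omega(W_be_b)\Big|\ll i^5D_i^{-1/4}.
\]
\end{lemma}

\begin{proof}
We claim that every subset $G$ of $A_i$ satisfies
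\begin{equation}\label{orth}
\omega\Big(\Big(\sum_{b\in G}e_b\Big)^2\Big)\ll i^{10}/D_i.
\end{equation}
Suppose that $b,b'\in A_i$ and that $b/d_b$ is coprime to $db'$. Fix a class modulo $\lcm(d,b',d_b)$, and average over the residue modulo $b/d_b$. This leaves $1_\xi e_{b'}$ unchanged and annihilates $e_b$, so $\mu_\xi(e_be_{b'})=0$. For given $b'$, the number $db'$ has $O(i)$ prime factors, and each prime exceeding $D_i$ divides at most $Ci2^i/D_i$ elements of $A_i$. So there are $O(i^24^i/D_i)$ other pairs $(b,b')$, and by \eqref{qbounds} each contributes at most $i^84^{-i}$. This proves \eqref{orth} for $\mu_\xi$. Since $e_be_{b'}$ has period $bb'$ and is bounded by $i^8/(bb')$, we have $|(\nu_\xi-\mu_\xi)(e_be_{b'})|\leq i^8d/|I_j|$. When $i\leq j/4$, these errors sum to at most $i^82^{-i}$, and \eqref{orth} holds for $\nu_\xi$ too.

Now cut $B$ into $O(D_i^{1/4})$ runs $G$ of $O(2^iD_i^{-1/4})$ consecutive elements. The weights decrease pointwise, so if $g$ and $g'$ are the first and last elements of $G$, then
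\[
\Big|\sum_{b\in G}\omega(W_be_b)\Big|\leq\omega\Big(\Big|\sum_{b\in G}e_b\Big|\Big)+\omega(W_g-W_{g'})\sum_{b\in G}\|e_b\|_\infty.
\]
By \eqref{orth} the first term is $O(i^5D_i^{-1/2})$. The last sum is $O(i^4D_i^{-1/4})$, and the numbers $\omega(W_g-W_{g'})$ add up to at most $2$. Summing over the runs gives the result.
\end{proof}

Next we check that aiming at targets does not slow the sieve down.

\begin{lemma}\label{density}
Almost surely, the sequence $j\sigma_j/\eps_j$ is bounded.
\end{lemma}

\begin{proof}
Suppose that the $j$th block is not idle, and let $a\in A_j$ and $\chi=\min(\psi,2)$. Since $\psi\chi\geq2\psi-1$ and $\chi\leq\psi$, we have $\mu(\psi\chi)\geq1\geq\mu(\chi)$. Since $\chi$ is constant on the classes modulo $d_a$, it follows that
\[
\mu(W_a\chi)=(\mu(W_a)+j^{-10})\mu(\psi\chi)-j^{-10}\mu(\chi)\geq\mu(W_a).
\]
Now \eqref{qbar} gives $\mu(W_a\bar q_a)\geq\mu(W_a)/a$. Thus the conditional expectation of the mean of the next weight is
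\[
\mu(W_a)-\mu(W_aq_a)\leq(1-1/a)\mu(W_a)-\mu(W_ae_a).
\]
Write $\E_j$ for expectation given the choices before the $j$th block. Iterating gives
\[
\E_j\sigma_{j+1}\leq e^{-h_j}\sigma_j-\E_j\sum_{a\in A_j}\mu(W_ae_a)\prod_{b\in A_j,\;b>a}(1-1/b).
\]
The products are monotone in $a$ and lie in $[0,1]$. So partial summation and Lemma~\ref{cancel} show that the sum is $O(j^{-7})$, which is $O(j^{-2}\sigma_j)$ because the block is not idle. Hence
\[
\E_j\sigma_{j+1}\leq(1+O(j^{-2}))e^{-h_j}\sigma_j,
\]
and this is also true for idle blocks. After division by the partial products of a convergent product, $\sigma_je^{\Sigma_j}=j\sigma_j/\eps_j$ is therefore a nonnegative supermartingale, and so it is almost surely bounded.
\end{proof}

The test \eqref{test} compares the survivors in $I_j$ with the weight on all of $\Z$. The following proposition provides the comparison we need.

\begin{prop}\label{compare}
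With probability $1-O(j^{-2})$, every $a\in A_j$ and every class $\xi$ modulo $d\leq\Delta_j$ satisfy
\[
|T_j\cap\xi|\leq\frac{3|I_j|}{d}\big(\mu_\xi(W_a)+j^{-10}\big).
\]
\end{prop}

\begin{proof}
We may suppose that $j$ is large. Put $J=\lceil j^{1/20}\rceil$, $j_1=\lfloor j/4\rfloor$ and $L=\lceil(\log j)^2\rceil$. We say that a class is \emph{small} if its modulus is at most $\Delta_j^L$. Both the moduli and the number of the small classes are at most $\exp(O((\log j)^6))$.

We begin with the moduli before the $J$th block. We apply Lemma~\ref{brun} to $W^{(J)}$, with $V\leq2^J$ and $K=\lceil\sqrt j\rceil$. By \eqref{qbounds} and successive conditioning, $\E S_K(n)\leq(J^5)^K/K!\leq e^{-K}$ for every $n$. So $\mu(S_K)\leq e^{-K/2}$ with probability at least $1-e^{-K/2}$. Since $\mu_\xi(S_K)\leq d\mu(S_K)$ and $(V+1)^K=2^{o(j)}$, we then have
\begin{equation}\label{start}
(\nu_\xi-\mu_\xi)(W^{(J)})=O(j^{-20})\quad\text{for every small $\xi$.}
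\end{equation}

Next let $\xi$ be a small class modulo $d$, and let $\omega$ be $\mu_\xi$ or $\nu_\xi$. Let $a$ run through $A_J\cup\dots\cup A_j$, and until the end of the proof let sums over $b<a$ start at $\min A_J$. Then $\omega(W_a)+\sum_{b<a}\omega(W_bq_b)$ is a martingale. Its increment at $b$ is at most $2d/b$ in absolute value, because this is a bound for the $\omega$-measure of a class modulo $b$. By \eqref{kolm}, it moves by $2^{-J/4}$ or more with probability $O(d^22^{-J/2})$. So with probability $1-O(j^{-2})$ we have
\begin{equation}\label{evolve}
\omega(W_a)=\omega(W^{(J)})-\sum_{b<a}\omega(W_bq_b)+O(j^{-20})
\end{equation}
for all these $\omega$ and $a$. We suppose from now on that \eqref{start} and \eqref{evolve} hold. By Lemma~\ref{cancel}, we can replace $q_b$ by $\bar q_b$ in \eqref{evolve} if $\omega=\mu_\xi$, and also if $\omega=\nu_\xi$ and $a\leq\min A_{j_1}$.

We now carry \eqref{start} forward to the start of the $j_1$th block. For $a\leq\min A_{j_1}$, let $E_s(a)$ be the maximum of $|(\nu_\xi-\mu_\xi)(W_a)|$ over the classes $\xi$ of modulus at most $\Delta_j^s$. Suppose that $\xi$ has modulus $d\leq\Delta_j^s$, where $s\leq L$, and write $\delta(b)=\delta_i$ for $b\in A_i$. The functional $\nu_\xi-\mu_\xi$ is the average of the $\nu_\zeta-\mu_\zeta$ over the classes $\zeta\subset\xi$ modulo $\lcm(d,d_b)$, and $\bar q_b$ is constant on each $\zeta$. So \eqref{qbounds} gives
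\[
\Big|(\nu_\xi-\mu_\xi)(W_b\bar q_b)-\frac1b(\nu_\xi-\mu_\xi)(W_b)\Big|\leq\frac{\delta(b)}{b}E_{s+1}(b).
\]
We subtract the two versions of \eqref{evolve}, and apply Lemma~\ref{recursion} with $\alpha_b=1/b$. Together with \eqref{start}, this gives
\[
E_s(a)\leq O(j^{-20})+2\sum_{b<a}\frac{\delta(b)}{b}E_{s+1}(b)\quad\text{for $1\leq s\leq L$.}
\]
We have $E_{L+1}\leq2$, and \eqref{smallbias} implies that $2\sum_{b<a}\delta(b)/b\leq\log j$. Iterating $L$ times therefore gives
\begin{equation}\label{middle}
E_1(\min A_{j_1})\ll j^{-20}\sum_{s<L}\frac{(\log j)^s}{s!}+\frac{(\log j)^L}{L!}\ll j^{-19}.
\end{equation}

For the remaining blocks one-sided estimates suffice. Let $\xi$ have modulus $d\leq\Delta_j$, and put $\Gamma=\Sigma_j-\Sigma_{j_1}$. We apply Lemma~\ref{recursion} to \eqref{evolve}, starting from $\min A_{j_1}$, with
\[
\alpha_b=\frac{\nu_\xi(W_bq_b)}{\nu_\xi(W_b)}\geq\frac{1-\delta(b)}{b}\quad\text{and then with}\quad\alpha_b=\frac{\mu_\xi(W_b\bar q_b)}{\mu_\xi(W_b)}\leq\frac{1+\delta(b)}{b}.
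\]
(If a denominator vanishes, we take $\alpha_b=1/b$.) In view of \eqref{smallbias} and the bound $h_j\leq1$, we find that
\begin{align*}
\nu_\xi(W^{(j)})&\leq e^{-\Gamma+o(1)}\nu_\xi(W^{(j_1)})+O(j^{-20}),\quad\text{and}\\
\mu_\xi(W_a)&\geq e^{-\Gamma-1-o(1)}\mu_\xi(W^{(j_1)})-O(j^{-20})\quad\text{for $a\in A_j$.}
\end{align*}
Now \eqref{middle} implies that $\nu_\xi(W^{(j)})\leq3\mu_\xi(W_a)+O(j^{-19})$. Since $W^{(j)}=1$ on $T_j$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Suppose that the $j$th block is not idle, and fix a class $\xi$ of modulus at most $\Delta_j$. We follow $Z:=\lambda|T\cap\xi|$ through the block, stopping at the first failure of \eqref{test}, before $T$ is emptied. At each step an element of $T\cap\xi$ is deleted with probability $Z$, and $\lambda$ is replaced by $\lambda'=\lambda/(1-\lambda)$. So $Z$ changes by $\lambda'(Z-1)$ with probability $Z$, and by $\lambda'Z$ otherwise. Thus $Z$ is a martingale with increments at most $j^22^{-j}$. By \eqref{kolm}, with probability $1-O(j^{-2})$ we have
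\begin{equation}\label{load}
\lambda|T\cap\xi|\leq2^{-j}|T_j\cap\xi|+2^{-j/4}
\end{equation}
for all such $\xi$, at every test up to and including the first failure.

By the Borel--Cantelli lemma, there is an outcome for which $j\sigma_j/\eps_j$ is bounded, and for which \eqref{load} and the conclusion of Proposition~\ref{compare} hold for all large $j$. We fix this outcome, and let $j$ be large.

If the $j$th block is idle, then Proposition~\ref{compare} with $d=1$ gives $|T_j|\leq6j^{-5}|I_j|\leq|R_j|$. Suppose that it is not idle, and that it has not failed before $a\in A_j$. For every class $\xi$ modulo $d_a$, Proposition~\ref{compare} and \eqref{load} give
\[
\lambda|T\cap\xi|\leq\frac{4|I_j|}{2^jd_a}\big(\mu_\xi(W_a)+j^{-10}\big)\leq\frac{8|I_j|\sigma_j}{2^j}\cdot\frac{\psi(\xi)}{d_a}.
\]
The first factor on the right is $O(k_{j+1}\eps_j)=o(\delta_j)$, so \eqref{test} holds. Thus the block does not fail. At its last step we have $1/\lambda=|R_j|+1$, and summing \eqref{test} over $\xi$ shows that at most $\delta_j(|R_j|+1)\leq|R_j|$ targets remain.

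In either case at most $|R_j|$ elements of $I_j$ are uncovered after we have used $A_j$, and we give each of them its own modulus from $R_j$. Every $n\in I_j$ is now covered by a modulus $a\leq Cj2^j\leq n/k_j$. The residues for the unused moduli are arbitrary.
\end{proof}

\section{Prime moduli}\label{secprimes}

For the primes, the numbers $\eps_j$ of \S\ref{secgeneral} do not tend to $0$, and it is no longer enough to aim each modulus at one survivor. We aim each prime at a long stretch of its progression instead.

\begin{thm}\label{primes}
There are a constant $c>0$ and residues $\{r_p:p\text{ prime}\}$ such that every sufficiently large $n$ satisfies $n\equiv r_p\pmod p$ for some prime $p\leq n/(\log n)^c$.
\end{thm}

We fix $c>0$ such that
\begin{equation}\label{choosec}
\log(1/(80c))>320e^2,
\end{equation}
and let $j_0$ be large. For $j\geq j_0$ we split the primes in $[2^j,2^{j+1})$ into a reserve $R_j$ with $\lceil2^jj^{-1-c}\rceil$ elements and a set $P_j$. Then $|P_j|\geq2^j/j$. Put $\PP=\bigcup P_j$; sums and products over $\ell$ will range over $\PP$. The reciprocals of the reserved primes have a finite sum, so
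\begin{equation}\label{mertens}
\sum_{u<\ell\leq v}\frac1\ell=\log\Big(\frac{\log v}{\log u}\Big)+o(1)\quad\text{as $u\to\infty$, uniformly in $v\geq u$.}
\end{equation}

We choose the residues for $p\in\PP$ in increasing order. In this section $q_p(n)$ is the probability, given the earlier choices, that $r_p\equiv n\pmod p$. We will always have
\begin{equation}\label{spread}
q_p\leq p^{-9/10}.
\end{equation}
The random variable
\[
X_p(n):=\frac{1-1_{r_p+p\Z}(n)}{1-q_p(n)}
\]
has conditional expectation $1$.

Suppose that we have dealt with the primes below $2^j$. Put
\[
z=z_j=\exp(j^{1/4}),\qquad H=\lfloor j^{1/10}\rfloor,\qquad\TT=\{t\in\Z:j^c\leq t\leq H\},
\]
and for $t\in\TT$ define
\[
U_t(n)=\prod_{t^{10}<\ell\leq z}\frac{1-1_{r_\ell+\ell\Z}(n)}{1-1/\ell}.
\]
Let $M(n)=M_j(n)$ be the product of the $X_\ell(n)$ over those $\ell$ with $z<\ell<2^j$ for which $\prod_{z<\ell'<\ell}(1-q_{\ell'}(n))^{-1}\leq j^5$. Then $M\leq2j^5$, and if $n$ is not covered by any $\ell<2^j$, we have
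\begin{equation}\label{Mlower}
M(n)\geq\min\Big(j^5,\ \exp\sum_{z<\ell<2^j}q_\ell(n)\Big).
\end{equation}
Since $U_t\ll j^{1/4}$, every product of at most $3H$ values of the $U_t$ and $M$ is at most $\exp(j^{1/5})$. For $p\in P_j$ and $0\leq r<p$, put
\[
w_p(r)=\prod_{t\in\TT}U_t(r+tp)M(r+tp).
\]
We say that $p$ is \emph{good} if $\sum_rw_p(r)\leq2p$. If $p$ is good, we give each residue $r$ probability $w_p(r)/(2p)$, and spread the remaining probability uniformly. If not, we choose $r_p$ uniformly. In both cases \eqref{spread} holds.

In the next three lemmas $j$ is large. The first says that the factors $M$ average to $1$.

\begin{lemma}\label{largeprimes}
Let $N\geq z$, and let $E_1,\dots,E_N$ be fixed disjoint subsets of $[1,4^j]$, each with at most $H$ elements. Suppose that $c_1,\dots,c_N\in[0,\exp(j^{1/5})]$ are determined by the $r_\ell$ with $\ell\leq z$. Then with probability at least $1-z^{-1/4}$ we have
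\[
\Big|\sum_{i=1}^Nc_i\Big(\prod_{n\in E_i}M(n)-1\Big)\Big|\leq Nz^{-1/10}.
\]
\end{lemma}

\begin{proof}
We condition on the $r_\ell$ with $\ell\leq z$. Let $E\subset[1,4^j]$ have at most $j$ elements, and let $z<\ell<2^j$. The set $E'$ of $n\in E$ for which $X_\ell(n)$ is a factor of $M(n)$ is determined before $r_\ell$ is chosen. If the elements of $E$ are distinct modulo $\ell$, then by \eqref{spread} the conditional expectation of $\prod_{n\in E'}X_\ell(n)$ is
\[
\Big(1-\sum_{n\in E'}q_\ell(n)\Big)\prod_{n\in E'}(1-q_\ell(n))^{-1}=1+O(j^2\ell^{-9/5}).
\]
There are $O(j^3)$ other primes $\ell$, and for these the conditional expectation is $1+O(j\ell^{-9/10})$. All the factors are nonnegative, so successive conditioning gives $\E\prod_{n\in E}M(n)=1+O(z^{-1/2})$.

We use this with $E=E_i$ and $E=E_i\cup E_{i'}$ for $i\neq i'$, and bound the diagonal terms trivially. This shows that the sum in the lemma has second moment $O(N^2\exp(4j^{1/5})z^{-1/2})$, and Chebyshev's inequality gives the result.
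\end{proof}

The primes up to $z$ are handled by the sieve, and here the randomness plays no role.

\begin{lemma}\label{smallprimes}
Let $t_1,\dots,t_s\in\TT$, with no value occurring more than three times, and let $b_1,\dots,b_s\in\Z$. Suppose that there are $s_\ell$ indices $i$ with $t_i^{10}<\ell$, and that the corresponding $b_i$ occupy $v_\ell$ classes modulo $\ell$. Then for every interval $I$ with $|I|\leq2^{j+1}$ we have
\[
\sum_{n\in I}\prod_{i=1}^sU_{t_i}(n+b_i)=|I|\mathfrak S+O(2^je^{-\sqrt j/2}),
\]
where $\mathfrak S:=\prod_{\ell\leq z}(1-v_\ell/\ell)(1-1/\ell)^{-s_\ell}$ satisfies
\begin{equation}\label{singular}
1-O(j^{-8c})\leq\mathfrak S\leq\exp\Big(\sum_{\ell\leq z}\frac{2(s_\ell-v_\ell)}{\ell}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Apart from the factor $\prod(1-1/\ell)^{-s_\ell}\leq\exp(j^{1/5})$, the sum counts the $n\in I$ which avoid $v_\ell$ classes modulo each $\ell\leq z$. We apply Lemma~\ref{brun} with $d=1$, $V\leq3Hz$ and $K=\lceil\sqrt j\rceil$. Then $(V+1)^K=\exp(O(j^{3/4}))$. Since $\sum v_\ell/\ell\leq j^{1/5}$, the Chinese remainder theorem gives $\mu(S_K)\leq j^{K/5}/K!\leq e^{-K}$, and the formula follows.

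The factor of $\mathfrak S$ at $\ell$ lies between $1-s_\ell^2/\ell^2$ and $(1-1/\ell)^{v_\ell-s_\ell}$. Since $s_\ell\leq3\ell^{1/10}$, and $s_\ell=0$ for $\ell\leq j^{10c}$, this gives \eqref{singular}.
\end{proof}

Now suppose that $T$ is a power of $2$ with $2j^c\leq T\leq H/2$, and put $x=2^jT$. For $n\in[x,2x)$ and $p\in P_j$, the integer $\tau=\lfloor n/p\rfloor$ lies in $[T/2,2T)\subset\TT$. Thus $n$ is one of the points in the product which defines $w_p(n\bmod p)$. We collect the factors at the other points by setting
\[
u_p(n)=\prod_{t\in\TT\setminus\{\tau\}}U_t(n+(t-\tau)p),\qquad g_p(n)=u_p(n)\prod_{t\in\TT\setminus\{\tau\}}M(n+(t-\tau)p),
\]
so that
\begin{equation}\label{factor}
w_p(n\bmod p)=U_\tau(n)M(n)g_p(n).
\end{equation}
We write $Y_j(n)$ for the average of $u_p(n)$ over $p\in P_j$.

\begin{lemma}\label{variance}
Whatever the earlier choices, we have
\[
\sum_{x\leq n<2x}U_H(n)(Y_j(n)-1)^2\ll xj^{-4c}.
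\]
\end{lemma}

\begin{proof}
Let $p,p'\in P_j$. We split $[x,2x)$ into $O(T)$ intervals on which $\tau=\lfloor n/p\rfloor$ and $\tau'=\lfloor n/p'\rfloor$ are constant, and apply Lemma~\ref{smallprimes} on each of them. In the product $U_H(n)u_p(n)$, any two points which are sieved by the same $\ell\leq z$ differ by $hp$ for some $0<h<\ell$, and hence $v_\ell=s_\ell$. So the averages of $U_H$ and of $U_Hu_p$ over $[x,2x)$ are both $1+O(j^{-8c})$. It remains to show that the average of $U_H(n)u_p(n)u_{p'}(n)$ over $n$, $p$ and $p'$ is at most $1+O(j^{-4c})$. The terms with $p=p'$ contribute at most $\exp(j^{1/5})/|P_j|$. So it suffices to fix $n$ and $p'$, and to prove this bound for the average of the corresponding $\mathfrak S$ over $p\neq p'$.

For $t\in\TT\setminus\{\tau\}$ and $t'\in\TT\setminus\{\tau'\}$, put
\[
D_{t,t'}=(t-\tau)p-(t'-\tau')p',
\]
which satisfies $0<|D_{t,t'}|\leq4^j$. Let $y_{t,t'}$ be the sum of $2/\ell$ over the $\ell>\max(t,t')^{10}$ which divide $D_{t,t'}$. Then \eqref{singular} gives $\mathfrak S\leq\exp(\sum y_{t,t'})$. Since $\sum(tt')^{-2}<1$, convexity implies that
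\[
\mathfrak S\leq1+\sum_{t,t'}(tt')^{-2}\big(\exp((tt')^2y_{t,t'})-1\big).
\]
The primes which occur in $y_{t,t'}$ satisfy $\exp(2(tt')^2/\ell)\leq\exp(2\ell^{-3/5})\leq1+\ell^{-1/2}$. Hence
\begin{equation}\label{divisors}
\mathfrak S\leq1+\sum_{t,t'}(tt')^{-2}\sum_{d}d^{-1/2},
\end{equation}
where $d$ runs over the divisors $d>1$ of $D_{t,t'}$ whose prime factors all exceed $t^{10}$. By the divisor bound, those with $d>2^{j/2}$ contribute $O(2^{-j/5})$.

Now fix $t$, $t'$ and $d\leq2^{j/2}$. The primes $p$ with a given value of $\tau\neq t$ lie in an interval of length $2^{j+3}/T$. The condition $d\mid D_{t,t'}$ confines them to at most one class modulo $d/g$, where $g=\gcd(d,\tau-t)$. By the Brun--Titchmarsh inequality, there are $O(g|P_j|/(T\varphi(d)))$ of them. A divisor $g>1$ of $d$ exceeds $t$, so it can only occur if $\tau-t$ is a positive multiple of $g$. Thus each divisor $g$ of $d$ occurs for at most $2T/g$ values of $\tau$. Summing over $\tau$ shows that the proportion of $p\in P_j$ for which $\tau\neq t$ and $d\mid D_{t,t'}$ is $O(d^{-9/10})$. So the average of \eqref{divisors} is at most
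\[
1+O(2^{-j/5})+O\Big(\sum_{d>j^{10c}}d^{-7/5}\Big)=1+O(j^{-4c}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{primes}]
Let $m$ be large, and put $x=2^m$. We say that $n\in[x,2x)$ \emph{survives} if it is not covered by any prime in the sets $P_i$ with $i\leq m-2c\log_2m$. We claim that with probability $1-O(m^{-2})$ there are
\begin{equation}\label{leftover}
O\big(xm^{-1-4c}(\log m)^2\big)
\end{equation}
survivors. We will use the $O(\log m)$ indices
\begin{equation}\label{range}
j=m-s,\quad\text{where}\quad2c\log_2m\leq s\leq\tfrac1{20}\log_2m.
\end{equation}
For each of them, Lemma~\ref{variance} applies with $T=2^s$. Put
\[
\Lambda_j(n)=\sum_{z_m<\ell<2^j}q_\ell(n),
\]
and let $\Lambda(n)$ be the value of $\Lambda_{j+1}(n)$ for the largest $j$ in \eqref{range}. We discard four sets of survivors, and then show that none remain.

First, the functions $q_\ell-1/\ell$ have mean zero and coprime periods. For $\ell\neq\ell'$, the product $(q_\ell-1/\ell)(q_{\ell'}-1/\ell')$ therefore sums to zero over a period, and its absolute value sums to at most $4$ over a period. With \eqref{spread}, this gives
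\[
\sum_{x\leq n<2x}\Big(\sum_{z_m<\ell\leq x^{1/3}}\big(q_\ell(n)-1/\ell\big)\Big)^2\ll xz_m^{-4/5}+x^{2/3}.
\]
By \eqref{mertens}, the sum of $1/\ell$ over this range is $\frac34\log m+\log(\frac13\log2)+o(1)$, which exceeds $\frac34\log m-\frac32$. So after discarding $O(xm^{-2})$ integers $n$, we have
\begin{equation}\label{regular}
e^{\Lambda_j(n)}\geq e^{-2}m^{3/4}\quad\text{for every $j$ in \eqref{range}.}
\end{equation}

Second, we discard the survivors for which $Y_j(n)<1/2$ for some $j$ in \eqref{range}. For each $j$, the set $F$ of $n\in[x,2x)$ with $Y_j(n)<1/2$ is determined by the $r_\ell$ with $\ell\leq z_j$, and Lemma~\ref{variance} gives $\sum_{n\in F}U_H(n)\ll xm^{-4c}$. We apply Lemma~\ref{largeprimes} to the singletons in $[x,2x)$, with coefficients $1_F(n)U_H(n)$. This shows that
\[
\sum_{n\in F}U_H(n)M_j(n)\ll xm^{-4c}
\]
with probability at least $1-z_j^{-1/4}$. By \eqref{mertens} and \eqref{Mlower}, a survivor which satisfies \eqref{regular} has $U_H(n)M_j(n)\gg m/\log m$. So the number discarded at this stage satisfies \eqref{leftover}.

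Third, we arrange that
\begin{equation}\label{goodsum}
\sum_{p\in P_j\text{ good}}g_p(n)\geq|P_j|/4\quad\text{for every $j$ in \eqref{range}.}
\end{equation}
Lemma~\ref{smallprimes} gives $\sum_{0\leq r<p}\prod_tU_t(r+tp)\leq(1+o(1))p$. So Lemma~\ref{largeprimes}, applied to the sets $\{r+tp:t\in\TT\}$, shows that each $p\in P_j$ is good with probability at least $1-z_j^{-1/4}$. With probability at least $1-z_j^{-1/8}$, all but $z_j^{-1/8}|P_j|$ of these primes are therefore good. The others then contribute $o(|P_j|)$ to $\sum_pg_p(n)$, uniformly in $n$, because $g_p\leq\exp(j^{1/5})$. For fixed $n$, the sets $\{n+(t-\tau)p:t\in\TT\setminus\{\tau\}\}$ for different $p$ are disjoint. So Lemma~\ref{largeprimes} shows that $\sum_pg_p(n)\geq(Y_j(n)-z_j^{-1/10})|P_j|$ with probability at least $1-z_j^{-1/4}$. By Markov's inequality, with probability $1-O(m^{-2})$ we obtain \eqref{goodsum} by discarding at most $xm^{-2}$ more integers.

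Fourth, the product of the $X_\ell(n)$ over the primes which occur in $\Lambda(n)$ has expectation $1$, and it is at least $e^{\Lambda(n)}$ if $n$ survives. So the probability that $n$ survives with $e^{\Lambda(n)}>m^4$ is at most $m^{-4}$. With probability at least $1-m^{-2}$ there are at most $xm^{-2}$ such $n$, and we discard them.

Now suppose that a survivor $n$ has not been discarded, and let $j=m-s$ be as in \eqref{range}. Since $e^{\Lambda_j(n)}\leq m^4\leq j^5$, the inequality \eqref{Mlower} gives $M_j(n)\geq e^{\Lambda_j(n)}$. Since $\tau<2^{s+1}$, the estimate \eqref{mertens} gives $U_\tau(n)\geq m^{1/4}/(10s)$. So \eqref{factor} and \eqref{goodsum} imply that
\[
\Lambda_{j+1}(n)-\Lambda_j(n)=\sum_{p\in P_j}q_p(n)\geq\frac{1}{2^{j+2}}\cdot\frac{m^{1/4}}{10s}\cdot e^{\Lambda_j(n)}\cdot\frac{|P_j|}{4}\geq\frac{e^{\Lambda_j(n)}}{160\,s\,m^{3/4}}.
\]
Write $\rho_j=e^{\Lambda_j(n)}m^{-3/4}$ and $\beta_j=\rho_j/(160s)$. Then $\rho_{j+1}\geq\rho_je^{\beta_j}$, and \eqref{regular} says that $\rho_j\geq e^{-2}$. If $\beta_j\leq1$, then
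\[
\frac1{\rho_j}-\frac1{\rho_{j+1}}\geq\frac{\beta_j}{2\rho_j}=\frac1{320s}.
\]
By \eqref{choosec}, the sum of $1/(320s)$ over $4c\log_2m\leq s\leq\frac1{20}\log_2m$ exceeds $e^2$. So we must have $\beta_j>1$ for some $j$ with $s\geq4c\log_2m$. But $\beta_{j+1}\geq\beta_je^{\beta_j}$, so the next $\beta$ exceeds $e$, and each later one is at least the square of its predecessor. After $O(\log\log m)$ more steps we are still in the range \eqref{range}, and $\beta_j>m^4$. This contradicts $e^{\Lambda(n)}\leq m^4$, and proves the claim.

By the Borel--Cantelli lemma, there is an outcome for which the bound \eqref{leftover} holds for every large $m$. Put $j(m)=m-\lceil c\log_2m\rceil-1$. Then $|R_{j(m)}|\gg2^mm^{-1-2c}$, and $j(m)$ takes each large value at most twice. So for all large $m$ we can give each survivor in $[2^m,2^{m+1})$ its own prime from $R_{j(m)}$. Every $n$ in this interval is then covered by a prime $p\leq2^m/m^c\leq n/(\log n)^c$. The residues for the unused primes are arbitrary.
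\end{proof}

\begin{remark}
The constant given by \eqref{choosec} is very small, and we have made no attempt to optimise it. We do not know whether Theorem~\ref{primes} holds for every $c<1$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{b} T.F. Bloom, {\em Erd\H{o}s Problem \#279}, \texttt{www.erdosproblems.com/279}.

\bibitem{eg} P. Erd\H{o}s and R.L. Graham, Old and New Problems and Results in Combinatorial Number Theory, Monographies de L'Enseignement Math\'ematique, vol. 28, Geneva, 1980.

\bibitem{ffkpy} M. Filaseta, K. Ford, S. Konyagin, C. Pomerance and G. Yu, {\em Sieving by large integers and covering systems of congruences}, J. Amer. Math. Soc. {\bf 20} (2007), 495--517.

\bibitem{fgkmt} K. Ford, B. Green, S. Konyagin, J. Maynard and T. Tao, {\em Long gaps between primes}, J. Amer. Math. Soc. {\bf 31} (2018), 65--105.

\bibitem{fkmpt} K. Ford, S. Konyagin, J. Maynard, C. Pomerance and T. Tao, {\em Long gaps in sieved sets}, J. Eur. Math. Soc. {\bf 23} (2021), 667--700; corrigendum, {\bf 25} (2023), 2483--2485.

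\bibitem{mv} H.L. Montgomery and R.C. Vaughan, {\em The large sieve}, Mathematika {\bf 20} (1973), 119--134.

\bibitem{ps} N. Pippenger and J. Spencer, {\em Asymptotic behavior of the chromatic index for hypergraphs}, J. Combin. Theory Ser. A {\bf 51} (1989), 24--42.

\bibitem{r} R.A. Rankin, {\em The difference between consecutive prime numbers}, J. London Math. Soc. {\bf 13} (1938), 242--247.

\end{thebibliography}
\end{document}
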